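\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\ess}{\mathsf{e}}
\newcommand{\lss}{\mathsf{l}}
\newcommand{\rss}{\mathsf{r}}
\newcommand{\nss}{\mathsf{n}}
\newcommand{\pss}{\mathsf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\longrightarrow}

\begin{document}
\title{Context Semantics and the Exact Length of Cut Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that context semantics determines the length of the longest reduction of a proof-net exactly: it is the number of \emph{virtual cuts} of the net. The equality holds for multiplicative and exponential linear logic with quantifiers, and it needs neither types nor termination. From it we derive the optimal bounds in terms of Dal Lago's weight $W_G$. The longest reduction of a proof-net $G$ has length between $2\sqrt{W_G+1}-2$ and $\frac12|G|(W_G+1)$, and every reduct has size at most $|G|(W_G+1)$. The first bound corrects the previously stated lower bound $W_G$, which fails in the presence of digging. Finally, unless $\mathrm{P}=\mathrm{NP}$, no comparably feasible count gives the size of the largest reduct, even asymptotically.
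\end{abstract}

\section{Introduction}

Linear logic makes every duplication explicit, so one may hope to read the cost of normalizing a proof off the proof itself. Context semantics~\cite{GAL,DR99} is a natural tool for this. It leaves a proof-net untouched and predicts its behaviour from the paths of a token.

Dal Lago~\cite{DL} turned this idea into a general method. Write $[G]$ for the length of the longest reduction of a proof-net $G$, and $\|G\|$ for the size of its largest reduct. He defined a weight $W_G$ from the paths leaving the boxes of $G$, and his two main theorems state that
\begin{equation}\label{eq:old}
[G],\ \|G\|\le(2|G|^2+|G|)(W_G+1)\qquad\text{and}\qquad W_G\le[G].
\end{equation}
Perrinel carried the method over to classical proof-nets, where he bounds reduction length by counting residues of edges~\cite{P18}, and to interaction nets~\cite{P14}.

Exact lengths have been obtained from a different kind of semantics. Building on~\cite{CPT}, de Carvalho and Tortora de Falco~\cite{CT} compute the longest reduction of a cut between two cut-free nets from their relational interpretations. Bernadet and Lengrand~\cite{BL} obtain related results for the lambda calculus with intersection types. The result of~\cite{CT} is the closest to ours. It concerns a syntax in which one step eliminates a whole tree of exponential rules, and it measures only nets that never reduce to a clash. It does not count the separate contraction, dereliction, digging and merging steps of~\cite{DL}.

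Here we settle the relation between context semantics and the worst-case cost of these small steps.
\begin{itemize}
\item \emph{An equality.} We define from paths alone the number $Z_G\in\mathbb N\cup\{\infty\}$ of virtual cuts of $G$, and prove
\[ [G]=Z_G. \]
The net may be untyped, may contain clashes and may diverge. For a strongly normalizing net, virtual cuts also give the number of steps of each kind in a longest reduction (Theorem~\ref{th:exact}).
\item \emph{Optimal bounds for the original weight.} If a proof-net $G$ reduces to $H$ in $m$ steps, then
\[ 2m+|H|\le|G|(W_G+1). \]
Moreover $[G]\ge2\sqrt{W_G+1}-2$. These bounds are optimal, leading constants included (Theorems~\ref{th:bounds} and~\ref{th:optimal}). In particular the second inequality in~\eqref{eq:old} is false: there is a proof-net with $W_G=3$ and $[G]=2$. It remains true without digging.
\item \emph{No feasible equality for size.} The number $Z_G$ is computable in time polynomial in $|G|+W_G$. Unless $\mathrm P=\mathrm{NP}$, there is $\delta>0$ such that no quantity with this property is always within a factor $1+\delta$ of $\|G\|$ (Theorem~\ref{th:hard}).
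\end{itemize}

Several ingredients are borrowed. The machine with jumps, copies, canonical contexts and the potential $T_G$ come from~\cite{DL}. We mark signatures with $!$ and $?$ as Perrinel does. The shape of the longest reduction, which works from the outside in and erases last from the inside out, is that of~\cite{CT}, combined with the postponement of merging in~\cite{DL}. Viewing paths as virtual redexes goes back to work on optimal reduction~\cite{AL}. The main new device is a tree attached to each instance of a box. Its nodes stand for the cuts that the box will meet, and one bit, recording whether the token has jumped, tells which of them are merges.

Section~\ref{s:syntax} fixes the syntax, and Section~\ref{s:semantics} defines virtual cuts and gives examples. Section~\ref{s:time} proves the equality. Section~\ref{s:weight} deals with $W_G$, and Section~\ref{s:size} with the size of reducts.

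\section{Syntax}\label{s:syntax}

We use the graphs and rewriting rules of~\cite{DL}, described so that formulae and the orientation of edges play no role. Every edge joins two ports, and every port has one edge. The vertices are as follows.
\begin{itemize}
\item The \emph{linear} vertices $R_c$ and $L_c$, for $c\in\{\multimap,\otimes,\forall\}$, have one principal port. They have two auxiliary ports, or one if $c=\forall$.
\item Contraction $X$, digging $N$, dereliction $D$ and weakening $W$ have one principal port and respectively $2$, $1$, $1$ and $0$ auxiliary ports.
\item Premises $P$ and conclusions $C$ have one port, which is neither principal nor auxiliary. They lie outside all boxes.
\item A \emph{box} $b$ has one door $R_!$, a number $k_b\ge0$ of doors $L_!$, and a \emph{content}, which may contain further boxes. Each door has an auxiliary port facing the content and a principal port facing outwards.
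\end{itemize}
The \emph{depth} of a vertex, edge or box is the number of boxes in whose content it lies. Thus a box and its doors have the same depth. The size $|G|$ is the number of vertices. We write $\sigma(v)$ for the edge at the principal port of $v$, directed away from $v$, and $\sigma(b)$ for that of the door $R_!$ of $b$.

A \emph{cut} is an edge between two principal ports. The following cuts are \emph{redexes}, and all others are \emph{clashes}. In the last five cases one end of the cut is the door $R_!$ of a box.
\begin{description}
\item[$\multimap,\otimes,\forall$:] $R_c$ faces $L_c$. Both are removed, and the edges at corresponding auxiliary ports are joined. Closed loops are discarded.
\item[$D$:] A box $b$ faces a vertex $D$. This vertex and the door $R_!$ are removed, the content is joined to the auxiliary edge of $D$, and each door $L_!$ of $b$ becomes a $D$.
\item[$X$:] A box $b$ faces a vertex $X$. Both are replaced by two copies $b_1,b_2$ of $b$, attached to the two auxiliary edges. Their doors $L_!$ are joined in pairs by $k_b$ new vertices $X$.
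\item[$N$:] A box $b$ faces a vertex $N$. This vertex is removed, and $b$ becomes the whole content of a new box $b'$, attached to the auxiliary edge. A new $N$ is put outside each of the $k_b$ doors $L_!$ of $b'$.
\item[$!$:] A box $a$ faces a door $L_!$ of another box $b$. The two doors are removed and the boxes are merged.
\item[$W$:] A box $b$ faces a vertex $W$. Both are removed, and a $W$ takes the place of each door $L_!$ of $b$.
\end{description}
Each new vertex $D$, $X$, $N$ or $W$ has its principal port where the principal port of the old door $L_!$ was. A redex of kind $S$ is an \emph{$S$-cut}, and firing it, at any depth, is written $G\red_S H$. We put
\[ [G]=\sup\{m: G\red^m H\},\qquad \|G\|=\sup\{|H|:G\red^*H\}. \]

A \emph{net} is a finite graph of this kind in which no reduction, not even the empty one, yields a cut between the door $R_!$ and a door $L_!$ of the same box. Every untyped structure satisfying the acyclicity condition of Danos and Regnier~\cite{DR89} is a net, whether it is intuitionistic or classical.

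A \emph{proof-net} is, as in~\cite{DL}, the graph of a sequent proof in second order intuitionistic multiplicative and exponential linear logic. It has a vertex $P$ for each premise, one vertex $C$, and no vertices for axioms or cuts. We take for granted the standard facts that proof-nets are closed under reduction, have no clashes, satisfy the acyclicity condition and are strongly normalizing~\cite{G87,DR89,DL}. Sections~\ref{s:semantics} and~\ref{s:time} are about arbitrary nets.

\begin{lemma}[Postponement, after~\cite{DL}]\label{l:post}
A reduction from $G$ to $H$ can be turned into one from $G$ to $H$ in which all $W$-steps come last, without decreasing the number of steps of any kind.
\end{lemma}
\begin{proof}
The only redexes that a $W$-step can create are $W$-cuts. So if a $W$-step is followed by an $S$-step with $S\ne W$, the $S$-cut was already present and can be fired first. This leaves one or two residues of the $W$-cut, and firing them gives the same net. By induction on $j$, an $S$-step can be moved in front of $j$ consecutive $W$-steps, leaving at least $j$ of them. Do this for each step other than a $W$-step, from left to right.
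\end{proof}

A \emph{level-by-level step} fires a redex of minimal depth among those that are not $W$-cuts. It fires a $!$-cut only if all redexes at that depth are $!$-cuts or $W$-cuts.

\section{Context Semantics}\label{s:semantics}

\emph{Signatures} are given by
\[ t,u::=\ess\mid\lss(t)\mid\rss(t)\mid\nss(t,u). \]
A \emph{stack symbol} is ${!t}$, ${?t}$, or a pair $(\alpha,i)$ made of a linear label and the index of one of its auxiliary ports. Duality $(\cdot)^\perp$ exchanges ${!t}$ with ${?t}$ and $(R_c,i)$ with $(L_c,i)$.

A \emph{context} is a triple $(e,U,V)$. Here $e$ is a directed edge, and we say that the context \emph{points at} the port to which $e$ leads. The sequence $U$ has one signature for each box around $e$, outermost first. The stack $V$ may be empty, and its top is on the right. The dual context $(e,U,V)^\perp$ is obtained by reversing $e$ and dualizing each symbol of $V$.

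The relation $\mapsto$ consists of three kinds of moves. An \emph{outward move} enters a vertex by an auxiliary port, leaves by the principal port, and acts as follows.
\[
\begin{array}{l|rcl}
\text{linear vertex }\alpha\text{, port }i&(U,V)&\mapsto&(U,V\cdot(\alpha,i))\\
X\text{, port }1&(U,V\cdot{?t})&\mapsto&(U,V\cdot{?\lss(t)})\\
X\text{, port }2&(U,V\cdot{?t})&\mapsto&(U,V\cdot{?\rss(t)})\\
N&(U,V\cdot{?t}\cdot{?u})&\mapsto&(U,V\cdot{?\nss(t,u)})\\
D&(U,V)&\mapsto&(U,V\cdot{?\ess})\\
L_!&(U\cdot t,V)&\mapsto&(U,V\cdot{?t})\\
R_!&(U\cdot t,V)&\mapsto&(U,V\cdot{!t})
\end{array}
\]
If $C\mapsto C'$ is an outward move, then $C'^\perp\mapsto C^\perp$ is an \emph{inward move}. Finally, if $e$ leads to the principal port of a door $L_!$ of $b$, there is a \emph{jump}
\[ (e,U,\eps)\mapsto(\sigma(b),U,\eps). \]
Jumps have no duals, so $\mapsto$ is deterministic. The \emph{run} from $C$ is the maximal sequence of moves from $C$. It \emph{hits $v$ at $U$} if $v$ is not a door and the run ends in a context $(e,U,\eps)$ pointing at the principal port of $v$. When the vertex hit is an $X$, we call $g_1,g_2$ its auxiliary edges, directed away from it. When it is an $N$ or a $D$, we call this edge $g$.

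\begin{definition}[Copies, Instances]
The set $K_G(C)$ of \emph{copies} of a context $C$ is defined by recursion on signatures:
\begin{itemize}
\item $\ess\in K_G(C)$ iff the run from $C$ hits neither an $X$ nor an $N$;
\item $\lss(t)\in K_G(C)$ iff it hits an $X$ at some $U$ and $t\in K_G(g_1,U,\eps)$, and likewise for $\rss(t)$ and $g_2$;
\item $\nss(t,u)\in K_G(C)$ iff it hits an $N$ at some $U$, $u\in K_G(g,U,\eps)$ and $t\in K_G(g,U,{!u})$.
\end{itemize}
The set $L_G(v)$ of \emph{instances} of a vertex, edge or box $v$ is $\{\eps\}$ at depth $0$. If $b$ is the innermost box around $v$, it is
\[ \{U\cdot t: U\in L_G(b),\ t\in K_G(\sigma(b),U,\eps)\}. \]
\end{definition}

Note that $K_G$ is constant along a run.

\begin{definition}[Cut Trees]
Let $C$ be a context and $f\in\{0,1\}$. Put $f'=1$ if the run from $C$ contains a jump, and $f'=f$ otherwise. The possibly infinite tree $\tau_G(C,f)$ is built as follows.
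\begin{itemize}
\item If the run hits an $X$ at $U$, the root is labelled $X$. Its subtrees are $\tau_G((g_i,U,\eps),f')$ for $i=1,2$.
\item If the run hits an $N$ at $U$, the root is labelled $N$. It has a first subtree $\tau_G((g,U,\eps),f')$, and one further subtree $\tau_G((g,U,{!u}),f')$ for each $u\in K_G(g,U,\eps)$.
\item Otherwise the tree is a leaf. Its label is $D$ if the run hits a $D$. Failing that, it is $!$ if $f'=1$. Failing that, it is $W$ if the run hits a $W$. In the remaining cases the leaf is \emph{blank}.
\end{itemize}
A leaf is \emph{final} if its run hits a $D$ or ends, with any stack, pointing at a vertex $W$, $P$ or $C$. We regard finality as part of the tree, although only Section~\ref{s:weight} uses it. We abbreviate $\tau_G((\sigma(b),U,\eps),0)$ to $\tau_G(b,U)$.
\end{definition}

A jump means that the box being followed has met a door of another box. From then on the first box is copied whenever the second is, and each resulting pair is either opened or merged. This is the reason for the bit $f$.

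\begin{definition}[Virtual Cuts]
For $c\in\{\multimap,\otimes,\forall\}$, a \emph{virtual $c$-cut} is a pair $(v,U)$ such that $v$ is labelled $R_c$, $U\in L_G(v)$, and the run from $(\sigma(v),U,\eps)$ hits a vertex $L_c$ without jumping. For $S\in\{X,N,D,!,W\}$, a \emph{virtual $S$-cut} consists of a box $b$, an instance $U\in L_G(b)$ and a node of $\tau_G(b,U)$ labelled $S$. We write $Z_G^S$ for the number of virtual $S$-cuts, and $Z_G=\sum_SZ_G^S$.
\end{definition}

\begin{lemma}[Counting]\label{l:count}
Suppose $\tau_G(C,f)$ has $x$ nodes $X$ and $y$ nodes $N$, with $x,y<\infty$. Then it is finite, $|K_G(C)|=x+1$, and its number $r$ of leaves satisfies
\[ x+y\le r-1\le x+y+xy. \]
\end{lemma}
\begin{proof}
Use induction on $x+y$. A leaf has the single copy $\ess$. At a root $X$ whose subtrees have $x_1$ and $x_2$ nodes $X$, there are $(x_1+1)+(x_2+1)=x+1$ copies. At a root $N$ whose first subtree has $x_0$ nodes $X$, there are $x_0+1$ further subtrees. If the one indexed by $u$ has $x_u$ nodes $X$, there are $\sum_u(x_u+1)=x+1$ copies.

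Finally, $r-1$ is the sum, over internal nodes, of the number of children minus one. A node $X$ contributes $1$, and a node $N$ between $1$ and $x+1$.
\end{proof}

Let $x_b$ be the total number of nodes $X$ in the trees $\tau_G(b,U)$ with $U\in L_G(b)$. If $Z_G<\infty$, Lemma~\ref{l:count} and induction on depth give
\begin{equation}\label{eq:inst}
|L_G(v)|=1+\sum_{b\text{ around }v}x_b .
\end{equation}
In particular, every vertex then has an instance.

\subsection{Motivating Examples}\label{s:examples}

Let $a$ be a box around $\lambda z.z$, and $b$ a box around an axiom. Cut $a$ against the door $L_!$ of $b$, and $b$ against an $X$ whose two auxiliary edges end in weakenings. Then $\tau(b,\eps)=X(W,W)$ and $\tau(a,\eps)=X(!,!)$, so there are six virtual cuts. Copying both boxes, merging twice and erasing twice takes six steps. Merging first takes only four.

For the second example, let $E_{x,y}$ be the following proof-net. A box $b$ around $\lambda z.z$ is cut against a chain of $y$ vertices $N$, followed by a tree of $x$ vertices $X$. The $x+1$ outputs are tensored together to form the conclusion. The box has no door $L_!$, so every maximal reduction consists of $y$ digging steps and $x$ contraction steps. The tree $\tau(b,\eps)$ has $x$ nodes $X$ and $y$ nodes $N$, and each node $N$ has $x+1$ leaves as children besides its first subtree. All leaves are blank. Hence
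\begin{equation}\label{eq:E}
[E_{x,y}]=Z_{E_{x,y}}=x+y,\qquad\text{while }\tau(b,\eps)\text{ has }(x+1)(y+1)\text{ leaves.}
\end{equation}
We shall see that $W_G$ counts leaves, which is why it can exceed $[G]$.

\section{Context Semantics and Time Complexity}\label{s:time}

Reduction does not preserve all runs. A token may enter a box with a signature that names none of its copies, and this run has no counterpart once the box is opened or duplicated. The following invariant excludes such runs.

\begin{definition}[Canonical Contexts]
A context $(e,U,V)$ is \emph{canonical} if $U\in L_G(e)$ and
\begin{itemize}
\item whenever $V=V'\cdot{!t}\cdot Y$, we have $t\in K_G(e,U,Y)$;
\item whenever $V=V'\cdot{?t}\cdot Y$, we have $t\in K_G((e,U,Y)^\perp)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:canon}
Moves preserve canonicity. If $C$ is canonical, so are all the contexts used to build $\tau_G(C,f)$.
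\end{lemma}
\begin{proof}
Jumps clearly preserve canonicity. Since $C$ is canonical iff $C^\perp$ is, it remains to show that the two sides of an outward move are either both canonical or both not.

Consider a signature on the stack that the move does not touch. Let $Y$ and $Y'$ be the parts of the stack above it before and after the move. Then $(e,U,Y)\mapsto(e',U',Y')$ is an outward move and its dual is an inward move. As $K_G$ is constant along runs, the condition on this signature is unchanged.

For the signatures touched at a vertex $X$, $N$ or $D$, the required equivalence is the corresponding clause in the definition of $K_G$. At a door of $b$, the sequence $U\cdot t$ is an instance iff $U\in L_G(b)$ and $t\in K_G(\sigma(b),U,\eps)$. For $R_!$, the latter is the condition on the new symbol ${!t}$. For $L_!$, it is the condition on ${?t}$, because the dual context with empty stack jumps to $(\sigma(b),U,\eps)$.

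The second claim follows from the first and the definition of $\tau_G$.
\end{proof}

Fix a step $G\red_SH$ with $S\ne W$, firing a cut of depth $d$. Boxes are named as in the rules. Call \emph{active} the two ends of the cut, all doors of the boxes involved, and the vertices that replace these in $H$. All other vertices are \emph{passive}.

In $G$, insert a passive dummy vertex next to each port of an active vertex, except for the two ports of the fired cut. A dummy has two ports and lets tokens through unchanged, so it affects no copy, tree or virtual cut. Dummies are carried over to $H$, and those in the content of a box are duplicated with it. They ensure that the active part is entered and left only through dummies.

A context is \emph{passive} if it points at a passive vertex. Every passive vertex of $H$ is a residue of one of $G$. This gives a map $\pi$ from passive contexts of $H$ to passive contexts of $G$, which keeps the stack. It also keeps $U$, except inside residues of the content of $b$ in the following cases, where $|U_0|=d$:
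\[
\begin{array}{ll}
S=D:&\pi(U_0\cdot U_1)=U_0\cdot\ess\cdot U_1,\\
S=X:&\pi(U_0\cdot t\cdot U_1)=U_0\cdot\lss(t)\cdot U_1\text{ in }b_1,\text{ and }U_0\cdot\rss(t)\cdot U_1\text{ in }b_2,\\
S=N:&\pi(U_0\cdot u\cdot t\cdot U_1)=U_0\cdot\nss(t,u)\cdot U_1.
\end{array}
\]

\begin{lemma}[Simulation]\label{l:sim}
Let $C$ be a passive context of $H$ such that $\pi C$ is canonical in $G$. Then $K_H(C)=K_G(\pi C)$ and $\tau_H(C,f)=\tau_G(\pi C,f)$. Moreover, the run from $C$ hits a vertex $L_c$ without jumping iff the run from $\pi C$ does.
\end{lemma}
\begin{proof}
Moves at passive vertices commute with $\pi$. We compare what happens when the token leaves a dummy towards the active part. By Lemma~\ref{l:canon}, the context in $G$ is canonical.

If $S$ is linear, a symbol is pushed and popped in $G$, while in $H$ an edge leads directly to the same place. If $S={!}$, the same happens to a token passing between the two contents. The other doors behave alike in both nets, except that an empty stack at a door $L_!$ of $a$ causes two jumps in $G$ and one in $H$. These lead to the same context.

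Now let $S$ be $D$, $X$ or $N$. Let $s$ denote a signature of the corresponding shape: $\ess$ for $D$, $\lss(t)$ or $\rss(t)$ for $X$, and $\nss(t,u)$ for $N$. There are five cases, described from the side of $G$.
\begin{enumerate}
\item The token leaves the content of $b$ by a door $L_!$, starting from $(U_0\cdot s,V)$. In both nets it comes out with $(U_0,V\cdot{?s})$.
\item It leaves the content by the door $R_!$. In both nets it reaches the same auxiliary edge of the fired vertex, with stack $V$, $V\cdot{!t}$ or $V\cdot{!t}\cdot{!u}$ respectively.
\item It arrives along an auxiliary edge of the fired vertex. If the stack has the form $V$, $V\cdot{?t}$ or $V\cdot{?t}\cdot{?u}$ respectively, both nets perform the dual of case~2. Otherwise both runs stop at an active vertex and hit nothing.
\item It arrives from outside at a door $L_!$ with a nonempty stack. If the top symbol is ${!s'}$, canonicity gives $s'\in K_G(\sigma(b),U_0,\eps)$. So $s'$ has the shape of $s$, and both nets perform the dual of case~1. With any other top symbol, both runs stop at an active vertex and hit nothing.
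\item It arrives from outside at a door $L_!$ with an empty stack. In $G$ it jumps and hits the fired vertex. In $H$ it hits a new vertex with the same label.
\end{enumerate}

Consider case~5 more closely. For $S=D$, both trees are a final leaf $D$. For $S=X$, the subtrees in $G$ start from $(g_i,U_0,\eps)$ with bit $1$. In $H$ their runs reach these same contexts by a jump over $b_i$. For $S=N$, the subtrees in $G$ start from $(g,U_0,\eps)$ and $(g,U_0,{!u})$ with bit $1$. In $H$ the first run jumps over $b'$ to $(g,U_0,\eps)$. The run with stack ${!u}$ enters $b'$, jumps over $b$ and leaves $b'$ in $(g,U_0,{!u})$.

So, up to an occurrence of case~5, the two runs proceed in parallel, and one jumps iff the other does. Neither can hit an active linear vertex, and case~5 hits no linear vertex. This proves the last claim.

It also leaves two possibilities for the trees. Either they are leaves with the same label and finality, which includes the case of infinite runs. Or their roots have the same label, $X$ or $N$, and their subtrees are those of $\pi$-related passive contexts with equal bits.

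Induction on $t$, for all $C$ at once, now shows that $t\in K_H(C)$ iff $t\in K_G(\pi C)$. For $\nss(t,u)$, apply the hypothesis to $u$ first. If $u$ is a copy, the context with stack ${!u}$ is canonical in $G$, so the hypothesis applies to $t$ as well. Hence corresponding nodes have the same sets of children, and the trees agree at every level.
\end{proof}

\begin{lemma}[One Step]\label{l:step}
Let $G\red_SH$ with $S\ne W$, and let $\ell$ be the number of instances of the fired cut.
\begin{enumerate}
\item For each passive vertex $v$ of $G$, the map $\pi$ is a bijection from the disjoint union of the sets $L_H(v')$, over the residues $v'$ of $v$, onto $L_G(v)$. It preserves the trees of passive boxes and the virtual cuts of passive linear vertices.
\item For each instance $U$ of the fired cut:
\begin{itemize}
\item if $S=D$, then $\tau_G(b,U)$ is a final leaf $D$;
\item if $S=X$, it has root $X$ and subtrees $\tau_H(b_1,U)$ and $\tau_H(b_2,U)$;
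\item if $S=N$, it has root $N$, first subtree $\tau_H(b',U)$, and further subtrees $\tau_H(b,U\cdot u)$ for $U\cdot u\in L_H(b)$;
\item if $S={!}$, it is the tree of the merged box at $U$, and $\tau_G(a,U)$ is the same tree with all leaves other than $D$ relabelled $!$.
\end{itemize}
\item The virtual cuts of $G$ correspond, kind by kind, to those of $H$ together with some additional ones. If $S\ne{!}$, these are $\ell$ virtual $S$-cuts. If $S={!}$, they are all the nodes of the $\ell$ trees $\tau_G(a,U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the first two claims together by induction on depth in $G$. At depth $0$ the only instance is $\eps$. Suppose instances correspond at some depth. Contexts with an instance and an empty stack are canonical, so Lemma~\ref{l:sim} preserves the copies, trees and linear virtual cuts of the passive vertices at this depth.

At depth $d$, apply Lemma~\ref{l:sim} also to $(g_i,U,\eps)$ if $S=X$, and to $(\sigma(b),U,\eps)$ if $S={!}$. If $S=N$, apply it to $(g,U,\eps)$ and to $(g,U,{!u})$ for each copy $u$, noting that $(\sigma(b),U\cdot u,\eps)\mapsto(g,U,{!u})$ in $H$. If $S={!}$, note that $(\sigma(a),U,\eps)$ jumps to $(\sigma(b),U,\eps)$ in $G$. This gives claim~2. It also shows that the copies of the active boxes are related just as in the definition of $\pi$. Hence instances correspond at the next depth.

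Claim~3 follows, since each instance of a fired linear cut is a virtual cut.
\end{proof}

We next show that a level-by-level step removes only one virtual cut.

\begin{lemma}[Descent]\label{l:descent}
Suppose that all redexes of $G$ of depth less than $d$ are $W$-cuts, and that those of depth $d$ are $W$-cuts or $!$-cuts.
\begin{enumerate}
\item If $v$ has depth at most $d$ and $\sigma(v)$ is not a cut, the run from $(\sigma(v),U,\eps)$ consists of outward moves and hits nothing.
\item If $b$ has depth at most $d$, then $\tau_G(b,U)$ is a leaf. It is labelled $!$ or $W$ if $\sigma(b)$ is a cut of that kind, and is blank otherwise.
\item Everything of depth at most $d+1$ has exactly one instance.
\end{enumerate}
\end{lemma}
\begin{proof}
Until the token points at a principal port, only outward moves are possible. They leave a nonempty stack and never increase depth. Suppose it points at a principal port just after crossing $v'$. It cannot jump. It can move inwards only if the vertex ahead accepts the symbol left by $v'$, and then the current edge is a redex other than a $W$-cut. This must be a $!$-cut of depth $d$. But then $v'$ is a door and the token came from depth $d+1$, which is impossible. This proves claim~1.

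Claim~2 follows if $\sigma(b)$ is not a cut. If it is a clash or a $W$-cut, the run stops at once. If it is a $!$-cut, the token jumps to $\sigma(b')$ for a box $b'$ of the same depth, and the same alternatives apply again. So the run never hits an $X$, $N$ or $D$. The only copy is therefore $\ess$, which gives claim~3.
\end{proof}

\begin{theorem}[Exactness]\label{th:exact}
For every net $G$,
\[ [G]=Z_G. \]
In particular, $G$ is strongly normalizing iff $Z_G<\infty$. In that case, perform level-by-level steps as long as possible and then fire the $W$-cuts, deepest first. Every such reduction has exactly $Z_G^S$ steps of each kind $S$. For $S\notin\{!,W\}$, no reduction of $G$ has more than $Z^S_G$ steps of kind $S$.
\end{theorem}
\begin{proof}
We first prove $[G]\le Z_G$, assuming $Z_G<\infty$. By Lemma~\ref{l:post}, it suffices to consider a reduction $G\red^{m}J\red_W^{m'}H$ whose first part has no $W$-step. By~\eqref{eq:inst} we have $\ell\ge1$ at each of these $m$ steps, so Lemma~\ref{l:step} gives $Z_G\ge m+Z_J$. For the same reason there are at most $Z^S_G$ steps of kind $S\notin\{!,W\}$.

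Each of the last $m'$ steps fires a different box $b$ of $J$. The only new vertices in this phase are weakenings that replace doors $L_!$. So in $J$ the edge $\sigma(b)$ is a $W$-cut or a $!$-cut. In either case the root of $\tau_J(b,U)$ is not blank, and $b$ has an instance $U$. Hence $m'\le Z_J$.

For the converse, consider a level-by-level step of kind $S$ at depth $d$. We have $\ell=1$, trivially if $d=0$, and by Lemma~\ref{l:descent} for $d-1$ otherwise. If $S={!}$, that lemma also applies for $d$, so $\tau_G(a,U)$ is a single leaf $!$. By Lemma~\ref{l:step}, the step removes one virtual $S$-cut and no other. So if level-by-level steps go on forever, then $[G]=Z_G=\infty$.

Otherwise they reach a net $J$ whose only redexes are $W$-cuts. By Lemma~\ref{l:descent} for large $d$, every vertex of $J$ has one instance, and the virtual cuts of $J$ correspond exactly to its $W$-cuts. Firing a deepest $W$-cut erases no other one, and creates none because there is no $!$-cut. So we get exactly $Z_J$ further steps, and $Z^S_G$ steps of each kind $S$ in all.
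\end{proof}

\section{Optimal Bounds for the Weight}\label{s:weight}

From now on $G$ is a proof-net, so $Z_G$ is finite. We express $W_G$ in terms of cut trees, working directly from its definition. We do not use the analysis of $W_G$ under reduction in~\cite[Lemma~6]{DL}, which miscounts the effect of digging.

\begin{lemma}[Finality]\label{l:final}
In a proof-net, all leaves of the trees $\tau_G(b,U)$ with $U\in L_G(b)$ are final.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:step}, the property passes from $H$ to $G$ whenever $G\red_SH$ with $S\ne W$. So we may assume that all cuts of $G$ are $W$-cuts. If $\sigma(b)$ is a cut, its run hits a $W$. Otherwise the run consists of outward moves, by Lemma~\ref{l:descent}.

This run is finite. If it were not, it would eventually stay at one depth and follow a cycle that crosses each of its vertices from an auxiliary port to the principal port. The acyclicity condition forbids this. If the run ends at a principal port, it is on a $W$-cut and points at the vertex $W$. It remains to show that it cannot be blocked at an auxiliary port of an $X$ or an $N$.

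Give a directed edge the formula $A$ or $A^\perp$, according as it follows or opposes the orientation of an edge of type $A$. An outward move then leads from a premise to the conclusion of a rule of the one-sided sequent calculus. By induction on the run, the stack, read from the top, names the successive connectives on a branch of this formula. It does so until the branch reaches an atom, or until the stack runs out at a subformula ${!B}$. The first alternative accounts for the substitution undone by an existential rule. At an auxiliary port of $X$ the formula is ${?A}$, and at that of $N$ it is ${??A}$. So the stack ends with the one or two symbols ${?t}$ that the move requires.
\end{proof}

We recall the definition of $W_G$ in our notation. The stacks of~\cite{DL} carry one additional signature at the bottom, which may contain a further constructor $\pss(\cdot)$. Our marks $!$ and $?$ correspond to the positive and negative positions of those stacks. As long as our run continues, the machine of~\cite{DL} makes the same moves and leaves the bottom signature alone. When our run stops, that machine behaves as follows.
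\begin{itemize}
\item If our run hits an $X$, it needs a bottom signature $\lss(t)$ or $\rss(t)$, and continues with $t$ along $g_1$ or $g_2$.
\item If our run hits an $N$, it needs $\pss(u)$ or $\nss(t,u)$, and continues along $g$ with stack $u$ or $t\cdot u$.
\item If our run hits a $D$ or ends at a vertex $W$, $P$ or $C$, it stops. It is then in a final context iff the bottom signature and all signatures marked $!$ are $\ess$.
\end{itemize}
The \emph{simplifications} of a $\pss$-free signature are defined recursively. The only one of $\ess$ is $\ess$. Those of $\lss(t)$ and $\rss(t)$ are the $\lss(t')$ and $\rss(t')$, and those of $\nss(t,u)$ are the $\nss(t',u)$ and the $\pss(u')$, where $t'$ and $u'$ are simplifications of $t$ and $u$.

A copy in the sense of~\cite{DL} is a $\pss$-free signature all of whose simplifications, used as bottom signature, lead to a final context. Canonical sequences are built from these copies as our instances are built from $K_G$. If $R_G(b,U)$ is the number of distinct simplifications of copies for $(\sigma(b),U,\eps)$, then $W_G$ is the sum of $R_G(b,U)-1$ over all boxes $b$ and their canonical sequences $U$.

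\begin{proposition}\label{p:weight}
Let $w_b$ be the sum, over $U\in L_G(b)$, of the number of leaves of $\tau_G(b,U)$ minus one. Then $W_G=\sum_bw_b$.
\end{proposition}
\begin{proof}
Let $U\in L_G(b)$. We show, by induction from the leaves, that at each node of $\tau_G(b,U)$ the two notions of copy agree and that the simplifications of copies correspond to the leaves below that node.

A leaf is final by Lemma~\ref{l:final}, and the last context of its run is canonical by Lemma~\ref{l:canon}. If it points at a $W$, $P$ or $C$, then every context on that directed edge has $\ess$ as its only copy. So all signatures marked $!$ on the stack are $\ess$. If the run hits a $D$, the stack is empty. In both cases $\ess$ is the only bottom signature that leads to a final context.

At a node $X$ the induction step is immediate. At a node $N$, all the $\pss(u')$ lead to final contexts iff $u$ is a copy at the first child. Given this, all the $\nss(t',u)$ do so iff $t$ is a copy at the child indexed by $u$. This is the definition of $K_G$. Every child has a copy, by Lemma~\ref{l:count}. So the simplifications $\pss(u')$ correspond to the leaves of the first subtree, and the $\nss(t',u)$ to those of the subtree indexed by $u$.

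By induction on depth, canonical sequences and instances coincide. Thus $R_G(b,U)$ is the number of leaves of $\tau_G(b,U)$.
\end{proof}

The next quantity is the potential $T_G$ of~\cite{DL}, rearranged:
\[ T_G=\sum_v|L_G(v)|+2\sum_b(k_b+1)\,w_b . \]
The first sum ranges over all vertices, so $T_G\ge|G|$.

\begin{lemma}\label{l:potential}
If $G\red_SH$ with $S\ne W$, then $T_G\ge T_H+2$. Moreover, $T_G\le|G|(W_G+1)$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{l:step}, with $\ell\ge1$ and $k=k_b$. Passive vertices and boxes contribute equally to $T_G$ and $T_H$.
\begin{itemize}
\item If $S$ is linear or $D$, the first sum drops by $2\ell$ and the second is unchanged.
\item If $S={!}$, the first sum drops by $2\ell$. The boxes $a$, $b$ and the merged box have the same value of $w$, and two doors disappear. So the second sum does not grow.
\item If $S=X$, the first sum grows by $(k+1)\ell+(k-1)\ell$. Since $w_b=w_{b_1}+w_{b_2}+\ell$, the second term drops by $2(k+1)\ell$. The total drop is $2\ell$.
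\item If $S=N$, let $q=|L_H(b)|\ge\ell$. The first sum grows by $(k+1)q+(k-1)\ell$. The value of $w_b$ in $G$ exceeds that of $w_{b'}+w_b$ in $H$ by $q$. So the second term drops by $2(k+1)q$, and the total drop is $(k+1)q-(k-1)\ell\ge2\ell$.
\end{itemize}

For the second claim, let $s_b$ be the size of the content of $b$. We have $x_b\le w_b$ by Lemma~\ref{l:count}, so~\eqref{eq:inst} gives
\[ T_G=|G|+\sum_b\bigl(s_bx_b+2(k_b+1)w_b\bigr)\le|G|+\sum_b(s_b+2k_b+2)\,w_b . \]
It suffices to show $s_b+2k_b+2\le|G|$. The content, the doors and the vertex $C$ account for $s_b+k_b+2$ vertices, and we need $k_b$ more.

Follow the sequent proof downwards from the promotion that creates $b$, and count the premises of the sequent plus the vertices built outside $b$. The count starts at $k_b$ and never decreases. Indeed, each rule removes at most one premise, and every rule other than cut that does so adds a vertex. A cut adds another proof, which has at least one premise or one vertex. At the end each premise becomes a vertex $P$.
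\end{proof}

\begin{theorem}\label{th:bounds}
Let $G$ be a proof-net. If $G\red^mH$, then $2m+|H|\le|G|(W_G+1)$. Furthermore,
\[ 2\sqrt{W_G+1}-2\ \le\ [G]\ \le\ \tfrac12|G|(W_G+1),\qquad\|G\|\le|G|(W_G+1). \]
\end{theorem}
\begin{proof}
By Lemma~\ref{l:post}, we have $G\red^{m_1}J\red_W^{m_2}H$ with $m_1+m_2\ge m$ and no $W$-step in the first part. A $W$-step decreases size by at least two. Lemma~\ref{l:potential} then gives
\[ 2m+|H|\le2m_1+|J|\le2m_1+T_J\le T_G\le|G|(W_G+1). \]
For the lower bound, let $x=Z_G^X$ and $y=Z_G^N$. Summing Lemma~\ref{l:count} over all trees and using Proposition~\ref{p:weight}, we get
\begin{equation}\label{eq:xy}
x+y\le W_G\le x+y+xy .
\end{equation}
Thus $W_G+1\le(x+1)(y+1)\le(x+y+2)^2/4$, and $x+y\le[G]$ by Theorem~\ref{th:exact}.
\end{proof}

\begin{theorem}[Optimality]\label{th:optimal}
\leavevmode
\begin{enumerate}
\item For every $x\in\mathbb N$ there is a propositional proof-net with $W_G+1=(x+1)^2$ and $[G]=2\sqrt{W_G+1}-2$.
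\item Let $w=w(n)\in\mathbb N$ satisfy $\log(w+1)=o(n)$. For all large $n$ there is a propositional proof-net with $|G|\le n$, $W_G\le w$ and
\[ [G]\ge(\tfrac12-o(1))\,n(w+1),\qquad\|G\|\ge(1-o(1))\,n(w+1). \]
\end{enumerate}
\end{theorem}
\begin{proof}
For the first claim take $E_{x,x}$, and use~\eqref{eq:E} and Proposition~\ref{p:weight}.

For the second we adapt the familiar chain of duplicating boxes. Let $A=\alpha\multimap\alpha$. Let $F_s$ be the proof of ${!A}\vdash{!A}$ in which $s-1$ contractions feed a box around $\lambda z.f_1(\cdots(f_sz))$. It has $3s+1$ vertices, not counting $P$ and $C$. Let $I_q$ be the closed proof of $A$ that applies $q$ identities in succession to $\lambda z.z$. It has $2q+1$ vertices and $q$ redexes.

Form $G$ by cutting a box around $I_q$ against $F_s$, followed by $j$ copies of $F_2$. Then $|G|=2q+3s+7j+4$. From last to first, the trees of the boxes have $1,2,\dots,2^j$ and $s2^j$ leaves. So $W_G+1\le(s+2)2^j$, and $W_G+1=s$ if $j=0$. Firing $X$-cuts as long as possible produces $s2^j$ copies of $I_q$. Hence
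\[ [G]\ge qs2^j,\qquad\|G\|\ge2qs2^j . \]

If $w+1<2\sqrt n$, take $j=0$ and $s=w+1$. Otherwise choose $j$ with $\sqrt n\le(w+1)/2^j<2\sqrt n$, and take $s=\lfloor(w+1)/2^j\rfloor-2$. In both cases $W_G\le w$, $s2^j\ge(1-3/\sqrt n)(w+1)$ and $s+j=o(n)$. The largest $q$ with $|G|\le n$ is therefore $(\frac12-o(1))n$.
\end{proof}

In particular, $E_{1,1}$ has weight $3$ and no reduction of length $3$, contrary to~\cite[Theorem~2]{DL}. This can be checked by hand. Its box has the two copies $\nss(\ess,\lss(\ess))$ and $\nss(\ess,\rss(\ess))$, which have the two further simplifications $\pss(\lss(\ess))$ and $\pss(\rss(\ess))$. The cause appears in the proof of Lemma~\ref{l:potential}: an $N$-step lowers $W_G$ by $q$, whereas~\cite[Lemma~6]{DL} gives $\ell$.

The polynomial equivalence asserted in~\cite{DL} survives, by Theorem~\ref{th:bounds}. Without digging, \eqref{eq:xy} and Theorem~\ref{th:exact} show that $W_G$ is exactly the largest number of duplications in a reduction of $G$.

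\section{Context Semantics and the Size of Reducts}\label{s:size}

By Theorems~\ref{th:exact} and~\ref{th:bounds}, $Z_G$ can be computed in time polynomial in $|G|+W_G$: erase the formulae and carry out the reduction of Theorem~\ref{th:exact}. It is natural to ask for a similar exact count for $\|G\|$. The obstacle is that a reduction may have to shrink the net in one place before it can grow it in another, and choosing where to do so is hard.

\begin{theorem}\label{th:hard}
Computing $\|G\|$ is NP-hard, even for propositional proof-nets with $W_G\le|G|$. There is $\delta>0$ such that, unless $\mathrm P=\mathrm{NP}$, no polynomial time algorithm approximates $\|G\|$ within a factor $1+\delta$ on these proof-nets.
\end{theorem}
\begin{proof}
We use the fact that, for some constant greater than $1$, it is NP-hard to approximate within that factor the size of a minimum vertex cover of a cubic graph~\cite{AK}. Take a cubic graph with $m$ edges and linearly ordered vertices. Let $\gamma\ge m/3$ be the size of a minimum vertex cover, and put $h=3m$.

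\emph{Construction.} Let $Q$ be the tensor of $h+1$ copies of $\lambda z.z$. It is closed and cut-free and has $2h+1$ vertices. Call its formula $B$. For each edge $\{i,j\}$ of the graph, with $i<j$, build a \emph{gadget} from three pieces:
\begin{itemize}
\item a box $a$ around a box around $Q$, proving $\vdash{!!B}$;
\item a box $b$ around an $X$ followed by an $R_\otimes$, proving ${!!B}\vdash{!({!B}\otimes{!B})}$;
\item a chain of $h$ vertices $N$.
\end{itemize}
Join $a$ to $b$ by a wire through \emph{gate} $i$, and $b$ to the chain by a wire through gate $j$. Tensor the outputs of all chains to form the conclusion.

A gate bundles its three wires with two vertices $R_\otimes$, applies $h$ identities in succession to the bundle, and unbundles it with two vertices $L_\otimes$. Because $i<j$, the gates can be composed in increasing order. So the result $G$ is a proof-net, and it is computable in polynomial time. Its size is $O(hm)$.

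In each gadget the trees of $a$ and $b$ have $h+1$ leaves each, and the tree of the box around $Q$ has two. Hence $W_G=m(2h+1)\le|G|$.

Every step takes place in a gate or in a gadget. A step in a gate removes two vertices. Call a gate \emph{open} once its $h$ identity redexes have been fired. Before then no wire through it connects its two ends. So nothing happens in a gadget until one of its two gates is open.

\emph{A gadget never grows by more than $2h$.} Let $p$ be its number of doors $L_!$, which is initially $1$. Until its $X$ is fired, the path from the box around $Q$ to this $X$ has the following form, disregarding the gate. It leaves some boxes without doors $L_!$, crosses some vertices $N$, and enters $p$ nested boxes, each by its only door $L_!$. Only three kinds of steps are possible, and they preserve this form:
\begin{itemize}
\item an $N$-step on a box with one door $L_!$ adds $2$ to the size and $1$ to $p$, and it uses up one of the $h$ original vertices $N$;
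\item an $N$-step on a box without such a door changes neither the size nor $p$;
\item a $!$-step subtracts $2$ from the size and $1$ from $p$.
\end{itemize}
So the growth is $2(p-1)\le2h$. The $X$ can be fired only when $p=0$, and this adds $2h+1$ vertices, for a growth of $2h-1$. After that only steps of the second kind remain.

\emph{The largest reduct.} Let $O$ be the set of open gates in a reduct $H$, and suppose it covers $c$ edges of the graph. Then $\gamma\le|O|+(m-c)$, and so
\[ |H|\le|G|-2h|O|+2hc\le|G|+2h(m-\gamma). \]

Conversely, fully reduce the gates of a minimum cover. This removes $2h\gamma$ vertices of identity redexes and at most $4m$ tensor vertices. In the gadget of $\{i,j\}$, fire the $h$ original $N$-cuts if $j$ is in the cover. Otherwise merge $a$ with $b$ and fire the $X$. Every gadget grows by at least $2h-1$. Since $2h=6m$, we obtain
\[ |G|+6m(m-\gamma)-5m\ \le\ \|G\|\ \le\ |G|+6m(m-\gamma). \]

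Thus $\|G\|$ determines $\gamma$. As $\|G\|=O(m^2)$, an estimate of $\|G\|$ within a factor $1+\delta$ determines $\gamma$ up to an error $O(\delta m)+1$. For small $\delta$ and large $m$ this is an arbitrarily small fraction of $\gamma$, because $\gamma\ge m/3$.
\end{proof}

\section{Conclusions}

The paths of context semantics contain the worst-case number of cut-elimination steps exactly, and recovering it needs no types. The original weight $W_G$ retains only the number of leaves of the cut trees, and Theorems~\ref{th:bounds} and~\ref{th:optimal} say how much is lost in this way. For the size of reducts, the bound $|G|(W_G+1)$ is optimal, and a feasible exact count is ruled out unless $\mathrm P=\mathrm{NP}$.

Theorem~\ref{th:hard} leaves open whether $\|G\|$ can be estimated feasibly within some constant factor, or computed exactly in the absence of digging. We have also not treated the additive connectives. There, erasing a branch can create new redexes, so Lemma~\ref{l:post} would need a replacement.

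\end{document}
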